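\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of the Terminal Lemma]{A short proof of the Terminal Lemma for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lattice $\Lambda$ with $\ZZ^n\subset\Lambda\subset\RR^n$, Celaya determined all linear relations satisfied by the points of $\Lambda\cap[0,1)^n$, extending the Terminal Lemma of Reid and earlier work of Morrison and Stevens. We give a short proof of this theorem. The explicit bases of eigenfunctions used in earlier proofs are replaced by the fact that commuting operators have a common eigenvector. The one arithmetic ingredient, Dirichlet's theorem that $L(1,\chi)\neq0$ for odd $\chi$, is also proved here, using only real integrals.
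\end{abstract}

\maketitle

\section{Introduction}

Suppose that a lattice $\Lambda\subset\RR^n$ contains $\ZZ^n$. Each coset of $\ZZ^n$ in $\Lambda$ has exactly one representative in the cube $[0,1)^n$, and one may ask which hyperplanes through the origin contain all of these representatives. When $\Lambda/\ZZ^n$ is generated by $\frac1r(a_1,\ldots,a_n)$, this amounts to finding all identities
\[
u_1\{ka_1/r\}+\cdots+u_n\{ka_n/r\}=0\qquad(k\in\ZZ)
\]
among fractional parts. Some identities come from the fact that $\{x\}+\{-x\}$ depends only on whether $x$ is an integer. The Terminal Lemma says, roughly, that there are no others.

The subject goes back to White's theorem on lattice tetrahedra with no lattice points besides their vertices \cite{White}. Morrison and Stevens \cite{MS}, in their study of terminal quotient singularities, treated the case in which every $a_i$ is coprime to $r$. Their method also settles a later conjecture of Seb\H{o} \cite{Sebo}, as explained by Batyrev and Hofscheier \cite{BH}. Reid \cite[Theorem 5.4]{Reid} removed the coprimality assumption. Finally, Celaya \cite{Celaya} removed the assumption that $\Lambda/\ZZ^n$ is cyclic, and obtained as corollaries a formula for the dimension of the span of $\Lambda\cap[0,1)^n$ and a general form of Seb\H{o}'s conjecture.

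These proofs share a strategy, which also appears in Xu's recent computation of the rank of a matrix of residues \cite{Xu}. A space of odd functions is decomposed under a group of units, and enough independent vectors are constructed in every eigenspace. In \cite{Celaya}, the only proof of the general theorem that we know of, this requires a cyclic decomposition of $\Lambda/\ZZ^n$, conductors, Gauss sums of imprimitive characters, M\"obius inversion over tuples of divisors, the evaluation of a triangular matrix by Euler products, and a dimension count. Dirichlet's theorem that $L(1,\chi)\ne0$ is quoted in addition.

The proof given here omits that whole construction. We write a hypothetical extra relation in terms of sines, and let \emph{all} integers act on it by dilation, whether or not they are units. The space of extra relations is stable under these commuting operators, so if it is nonzero it contains a common eigenvector. The eigenvalues then form an odd Dirichlet character with $L(1,\chi)=0$. The argument is the same for every finite abelian group.

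Several ingredients are borrowed. The separation into even and odd parts, and the triangularity behind the even part, are as in \cite{Celaya}. The Fourier series that links fractional parts to $L$-series is classical, and is used in \cite{Celaya}, and in \cite{BBW} for series with periodic coefficients. In our proof of Dirichlet's theorem, the bound on a Lambert series is the one Monsky \cite{Monsky} uses for real characters, and the positivity of the coefficients of $\zeta(s)^2L(s,\chi)L(s,\overline\chi)$ is Ingham's device \cite{Ingham}. We join the two by a convolution integral, so that real and complex characters are handled together and no analytic continuation is needed.

Section \ref{sec:background} fixes notation and lists the textbook facts that we assume. Section \ref{sec:overview} states the Terminal Lemma and two tools, and Section \ref{sec:main} deduces the Terminal Lemma. The tools are proved in Sections \ref{sec:dilation} and \ref{sec:dirichlet}. A reader who is content to quote Dirichlet's theorem, as the earlier proofs do, can stop after Section \ref{sec:dilation}.

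\section{Background and notation}\label{sec:background}

\subsection{Notation}
For $x\in\RR/\ZZ$, we write $\{x\}$ for its representative in $[0,1)$, and we put
\[
e(x)=\exp(2\pi\sqrt{-1}\,x),\qquad s(x)=\sin(2\pi x)=\frac{e(x)-e(-x)}{2\sqrt{-1}}.
\]
Let $B_1(x)=\{x\}-\frac12$ for $x\ne0$, and let $B_1(0)=0$. This function is odd, and its Fourier series converges to it at every point \cite[Appendix D]{MV}:
\begin{equation}\label{eq:sawtooth}
B_1(x)=-\frac1\pi\sum_{k\ge1}\frac{s(kx)}{k}.
\end{equation}

\subsection{Characters of finite abelian groups}
If $G$ is a finite abelian group, $K$ is a subgroup, and $\phi:G\to\RR/\ZZ$ is a homomorphism, then
\begin{equation}\label{eq:orth}
\sum_{g\in K}e(\phi(g))=
\begin{cases}
|K|, & K\subset\ker\phi,\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
In particular, the functions $e\circ\phi$ on $G$ are mutually orthogonal, and so linearly independent.

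\subsection{Partial summation}
An odd function $h:\ZZ\to\CC$ with period $N$ sums to zero over each period, so its partial sums are at most $N\max|h|$ in absolute value. By partial summation, if $w_1\ge w_2\ge\cdots$ tends to $0$, then $\sum h(k)w_k$ converges and
\begin{equation}\label{eq:abel}
\Bigl|\sum_{k\ge1}h(k)w_k\Bigr|\le Nw_1\max|h|.
\end{equation}

\section{Overview of results}\label{sec:overview}

Let $\Lambda\subset\RR^n$ be a lattice containing $\ZZ^n$, put $G=\Lambda/\ZZ^n$, and let $\pi_i:G\to\RR/\ZZ$ be the homomorphism given by the $i$th coordinate. A coordinate with $\pi_i=0$ vanishes on all of $\Lambda\cap[0,1)^n$ and may be deleted. As in \cite{Celaya}, we therefore suppose that every $\pi_i$ is nonzero.

\begin{thm}[{Terminal Lemma, \cite[Theorem 3.1]{Celaya}}]\label{thm:main}
A vector $u\in\RR^n$ is orthogonal to every point of $\Lambda\cap[0,1)^n$ if and only if, for all $j=1,\ldots,n$, both
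\begin{equation}\label{eq:pairs}
\sum_{i:\,\pi_i=\pi_j}u_i=\sum_{i:\,\pi_i=-\pi_j}u_i
\end{equation}
and
\begin{equation}\label{eq:kernels}
\sum_{i:\,\ker\pi_i=\ker\pi_j}u_i=0.
\end{equation}
\end{thm}

Our first tool takes the place of the eigenspace computations in \cite{MS,Reid,Celaya}. The series in its statement converges by \eqref{eq:abel}.

\begin{lem}\label{lem:dilation}
Let $G$ be a finite abelian group and let $f:G\to\CC$ be odd. If
\[
\sum_{k\ge1}\frac{f(kg)}{k}=0\qquad\text{for all }g\in G,
\]
then $f=0$.
\end{lem}

It rests on the second tool, which is Dirichlet's theorem for odd characters.

\begin{thm}[Dirichlet]\label{thm:dirichlet}
Let $\chi:\ZZ\to\CC$ be odd and periodic, with $\chi(1)=1$ and $\chi(ab)=\chi(a)\chi(b)$ for all $a,b\in\ZZ$. Then $\sum_{k\ge1}\chi(k)/k\ne0$.
\end{thm}

Such a $\chi$ is a Dirichlet character modulo its least period $N$. Indeed, if a prime $p\mid N$ had $\chi(p)\neq0$, then cancelling $\chi(p)$ from $\chi(pk+N)=\chi(pk)$ would show that $N/p$ is a period. So Theorem \ref{thm:dirichlet} may be quoted from \cite[Theorem 4.9]{MV}, although we prove it below.

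\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The points of $\Lambda\cap[0,1)^n$ are the vectors $(\{\pi_1(g)\},\ldots,\{\pi_n(g)\})$ with $g\in G$. Thus $u$ is orthogonal to all of them exactly when the function $F(g)=\sum_iu_i\{\pi_i(g)\}$ is zero. The odd and even parts of $F$ are
\[
F^-(g)=\sum_{i=1}^nu_iB_1(\pi_i(g)),\qquad
F^+(g)=\frac12\sum_{i:\,\pi_i(g)\ne0}u_i,
\]
and $F=0$ if and only if $F^-=F^+=0$. The theorem therefore follows from the next two equivalences.

\begin{proof}[Proof that $F^-=0$ is equivalent to \eqref{eq:pairs}]
Consider the odd function
\[
f(g)=\sum_{i=1}^nu_i\,s(\pi_i(g)).
\]
The coefficient of the character $e\circ\phi$ in $2\sqrt{-1}\,f$ is $\sum_{\pi_i=\phi}u_i-\sum_{\pi_i=-\phi}u_i$. Since characters are linearly independent, the relations \eqref{eq:pairs} say precisely that $f=0$. On the other hand, \eqref{eq:sawtooth} gives
\begin{equation}\label{eq:transform}
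F^-(g)=-\frac1\pi\sum_{k\ge1}\frac{f(kg)}{k}.
\end{equation}
So $f=0$ implies $F^-=0$, and the converse is Lemma \ref{lem:dilation}.
\end{proof}

\begin{proof}[Proof that $F^+=0$ is equivalent to \eqref{eq:kernels}]
For each subgroup $K$ of $G$, let $U_K$ be the sum of the $u_i$ with $\ker\pi_i=K$. The relations \eqref{eq:kernels} say that every $U_K$ is zero. They imply $F^+=0$, because
\[
2F^+(g)=\sum_{K:\,g\notin K}U_K.
\]
If they fail, choose $K_0$ minimal under inclusion with $U_{K_0}\ne0$. Then $K_0=\ker\pi_j$ for some $j$. As $\pi_j\neq0$, the sum of $e(\pi_j(g))$ over $G$ is zero, so \eqref{eq:orth} gives
\begin{align*}
2\sum_{g\in G}F^+(g)\,e(\pi_j(g))
&=-\sum_KU_K\sum_{g\in K}e(\pi_j(g))\\
&=-\sum_{K\subset K_0}|K|\,U_K=-|K_0|\,U_{K_0}\ne0.
\end{align*}
Hence $F^+\ne0$.
\end{proof}

\section{Proof of Lemma \ref{lem:dilation}}\label{sec:dilation}

Let $V$ be the complex vector space of all odd functions on $G$ that satisfy the hypothesis, and suppose $V\ne0$. For $a\in\ZZ$, define $(T_af)(g)=f(ag)$. The hypothesis for $T_af$ at $g$ is the hypothesis for $f$ at $ag$, so $T_a$ maps $V$ into itself. On $V$ we have
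\begin{equation}\label{eq:operators}
T_1=\mathrm{id},\qquad T_aT_b=T_{ab},\qquad T_{-a}=-T_a,\qquad T_{a+|G|}=T_a.
\end{equation}
Commuting operators on a nonzero finite-dimensional complex vector space have a common eigenvector. Hence there are a nonzero $f\in V$ and scalars $\chi(a)$ such that $f(ag)=\chi(a)f(g)$ for all $a\in\ZZ$ and $g\in G$. By \eqref{eq:operators}, $\chi$ satisfies the hypotheses of Theorem \ref{thm:dirichlet}. But for any $g$ with $f(g)\ne0$,
\[
\sum_{k\ge1}\frac{\chi(k)}{k}=\frac1{f(g)}\sum_{k\ge1}\frac{f(kg)}{k}=0,
\]
contrary to that theorem. So $V=0$.\qed

\section{Proof of Theorem \ref{thm:dirichlet}}\label{sec:dirichlet}

Let $N\geq1$ be a period of $\chi$. We have $|\chi|\le1$, since $\chi(k^m)=\chi(k)^m$ takes only finitely many values. Also $\chi(N)=\chi(0)=0$, so $\chi(q)=0$ for some prime $q$. Writing $*$ for Dirichlet convolution and $\one$ for the constant function $1$, put
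\[
r=\one*\chi,\qquad c=r*\overline r.
\]
We show that the series $\sum c(m)$ has nonnegative terms and diverges, whereas its partial sums would be bounded if $\sum\chi(k)/k$ were zero.

\subsection{Positivity}
The function $c=\one*\one*\chi*\overline\chi$ is multiplicative. For a prime $p$ and $z=\chi(p)$,
\begin{align*}
\sum_{j\ge0}c(p^j)X^j&=\frac1{(1-X)^2(1-zX)(1-\overline zX)}\\
&=\exp\Bigl(\sum_{j\ge1}\frac{2+2\operatorname{Re}(z^j)}{j}X^j\Bigr).
\end{align*}
Since $|z|\le1$, all coefficients are nonnegative, so $c(m)\ge0$ for every $m$. Taking $p=q$ gives $c(q^j)=j+1$. Hence $\sum c(m)=\infty$.

\subsection{A Lambert series}
Suppose from now on that $\sum\chi(k)/k=0$. For $x>0$, let
\[
\theta(x)=\sum_{a\ge1}r(a)e^{-ax}=\sum_{k\ge1}\frac{\chi(k)}{e^{kx}-1}.
\]
By \eqref{eq:abel}, $(e^x-1)|\theta(x)|\le N$. Our supposition also allows us to write
\[
\theta(x)=-\sum_{k\ge1}\chi(k)w(kx),\qquad w(y)=\frac1y-\frac1{e^y-1}.
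\]
The function $w$ decreases from $\frac12$ to $0$ on $(0,\infty)$, since its derivative is $(2\sinh(y/2))^{-2}-y^{-2}<0$. So \eqref{eq:abel} gives $|\theta(x)|\le N$ as well. Adding the two bounds, we obtain
\begin{equation}\label{eq:theta}
|\theta(x)|\le2Ne^{-x}\qquad(x>0).
\end{equation}

\subsection{A convolution integral}
For $t>0$, define
\[
J(t)=\int_0^\infty e^{-x-t/x}\,\frac{dx}x.
\]
The substitution $x\mapsto t/x$ shows that $J(t)$ is twice the integral over $[\sqrt t,\infty)$. For $t<1$, the range $x\ge1$ contributes $O(1)$, while on $[\sqrt t,1]$ we have $1-2x\le e^{-x-t/x}\le1$. Thus $J(t)=\log(1/t)+O(1)$, and for each fixed $m\geq1$,
\begin{equation}\label{eq:slow}
J(mt)/J(t)\to1\qquad\text{as }t\to0.
\end{equation}

Now multiply the series for $\theta(x)$ and $\overline{\theta(t/x)}$, and integrate term by term:
\[
\int_0^\infty\theta(x)\,\overline{\theta(t/x)}\,\frac{dx}x
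=\sum_{a,b\ge1}r(a)\overline{r(b)}\,J(abt)=\sum_{m\ge1}c(m)J(mt).
\]
Everything converges absolutely, because $|r(a)|\le a$ and $\sum ae^{-ax}$ is $O(x^{-2})$ as $x\to0$ and $O(e^{-x})$ as $x\to\infty$. By \eqref{eq:theta}, the integral is at most $4N^2J(t)$ in absolute value. The terms on the right are nonnegative, so for every $M$,
\[
\sum_{m\le M}c(m)\frac{J(mt)}{J(t)}\le4N^2.
\]
Letting $t\to0$ and using \eqref{eq:slow}, we get $\sum_{m\le M}c(m)\le4N^2$ for every $M$. This contradicts $\sum c(m)=\infty$.\qed

\begin{rem}
Theorem \ref{thm:main} in turn implies Theorem \ref{thm:dirichlet}, so every proof of the Terminal Lemma must quote or reprove this much arithmetic. To see this, take $\Lambda$ generated by $\ZZ^{N-1}$ and $\frac1N(1,2,\ldots,N-1)$. Since $\chi$ is odd, we can write $\chi(g)=\sum_{i=1}^{N-1}u_i\,s(ig/N)$ with complex coefficients $u_i=-u_{N-i}$. Then $F^+=0$. If $\sum\chi(k)/k$ were zero, \eqref{eq:transform} would give $F^-=0$ too. Applying \eqref{eq:pairs} to the real and imaginary parts of $u$ would yield $u_i=u_{N-i}$, and so $u=0$, which contradicts $\chi(1)=1$.
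\end{rem}

\begin{thebibliography}{99}

\bibitem{BBW} A. Baker, B. J. Birch, and E. A. Wirsing, \emph{On a problem of Chowla}, J. Number Theory \textbf{5} (1973), 224--236.

\bibitem{BH} V. Batyrev and J. Hofscheier, \emph{A generalization of a theorem of G. K. White}, arXiv:1004.3411.

\bibitem{Celaya} M. Celaya, \emph{On the linear span of lattice points in a parallelepiped}, arXiv:1506.02331.

\bibitem{Ingham} A. E. Ingham, \emph{Note on Riemann's $\zeta$-function and Dirichlet's $L$-functions}, J. London Math. Soc. \textbf{5} (1930), 107--112.

\bibitem{Monsky} P. Monsky, \emph{Simplifying the proof of Dirichlet's theorem}, Amer. Math. Monthly \textbf{100} (1993), 861--862.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{MS} D. R. Morrison and G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. \textbf{90} (1984), 15--20.

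\bibitem{Reid} M. Reid, \emph{Young person's guide to canonical singularities}, in Algebraic Geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem{Sebo} A. Seb\H{o}, \emph{An introduction to empty lattice simplices}, in Integer Programming and Combinatorial Optimization, Lecture Notes in Comput. Sci. \textbf{1610}, Springer, 1999, 400--414.

\bibitem{White} G. K. White, \emph{Lattice tetrahedra}, Canad. J. Math. \textbf{16} (1964), 389--396.

\bibitem{Xu} L.-H. Xu, \emph{Exact rank of the largest good lattice point matrix}, arXiv:2610.15042.

\end{thebibliography}

\end{document}
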